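\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\re}{\mathrm{Re}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\spc}{\mathrm{sp}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{An explicit upper bound for the frequency of real zeros of imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $-d$ run through the negative fundamental discriminants and let $\chi(\cdot)=(\frac{-d}{\cdot})$. We assume the Generalized Riemann Hypothesis for quadratic characters, a proof of which was announced in November 2026. We show that $L(s,\chi)$ has no zero in the entire interval $(0,1]$ for more than $94.54\%$ of all $d$. The proportion previously known under this hypothesis, due to Katz and Sarnak, was $94.27\%$.
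\end{abstract}

{\small\textbf{Subject Classification Codes:} 11M20, 11M50}

\section{Introduction}

Let $-d$ be a negative fundamental discriminant, let $\chi(n)=(\frac{-d}{n})$, and let $L(s,\chi)$ be the continuation of
\[
\sum_{n=1}^{\infty}\frac{\chi(n)}{n^s}
\]
to the complex plane. We write $R(d)$ for the number of its positive real zeros, counted with multiplicity, and $\beta$ for the largest one when $R(d)>0$. Chowla's conjecture says that $R(d)=0$ for every $d$. Watkins \cite{Wat} verified this for $d\le 3\cdot10^8$.

Ralaivaosaona and Razakarinoro \cite{RR} made the method of Goldfeld and Schinzel \cite{GS} explicit and obtained $1-\beta>6.5/\sqrt d$. Bounds of this shape have since been superseded. OpenAI \cite{OAI} proved that $\beta\le 7/8$, and this was lowered slightly in \cite{Liu,XS}. In November 2026, Alp\"oge \cite{Alp} announced a proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions. We have not seen that proof, so we keep the statement as an explicit hypothesis. In this paper GRH means that the nontrivial zeros of the $L$-functions of real primitive nonprincipal Dirichlet characters have real part $\frac12$.

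Under GRH we have $\beta=\frac12$ whenever $\beta$ exists. The zero-free interval of \cite{RR} can then be enlarged only by showing that $\beta$ does not exist, and GRH does not decide this. What is known concerns proportions. Conrey and Soundararajan \cite{CS} proved unconditionally that $R(8m)=0$ for at least one fifth of the odd squarefree $m$. For the characters $(\frac{8m}{\cdot})$, Soundararajan \cite{Sou} proved that at least $\frac78$ of the central values are nonzero. Under GRH, \"Ozl\"uk and Snyder \cite{OS} obtained the proportion $\frac{15}{16}$ from the one-level density of the zeros. Katz and Sarnak \cite{KS} raised it to
\begin{equation}\label{eq:KS}
\frac{19-\cot\frac14}{16}=0.94273\ldots
\end{equation}
by using the optimal test function; see \cite[Appendix A]{ILS}. We know of no later improvement of \eqref{eq:KS}. Our main result is the following.

\begin{theorem}\label{thm:main}
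Assume GRH, and let $\mathcal F(X)$ be the set of $d\le X$ such that $-d$ is a fundamental discriminant. Then
\begin{equation}\label{eq:main}
\limsup_{X\to\infty}\frac{1}{\#\mathcal F(X)}\sum_{d\in\mathcal F(X)}R(d)\le\frac{33503}{307200}.
\end{equation}
Consequently, the $d$ for which $L(s,\chi)>0$ for all $s>0$ have relative lower density at least
\[
\frac{580897}{614400}=0.94547\ldots
\]
\end{theorem}

This falls short of Chowla's conjecture, and it gives no new bound for an individual $d$. The gain over \eqref{eq:KS} comes from letting the test function depend on $d$. We add to it a term which vanishes at the central point and is a combination of symplectic characters of hook shape. This term is modelled on the product of $L'$ and a mollifier, evaluated at a zero, as in the work of Conrey, Ghosh and Gonek \cite{CGG} on simple zeros of $\zeta$.

The arithmetic input is that sums over primes of total length less than $d^2$ have the same moments as traces of random matrices in $\USp(2g)$. This corresponds to monomials $\operatorname{tr}U^{k_1}\cdots\operatorname{tr}U^{k_r}$ of \emph{weight} $k_1+\dots+k_r$ less than $4g$. Our second result shows that this input alone cannot give more than $\frac{26}{27}=0.9629\ldots$

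\begin{theorem}\label{thm:t2}
For every $g\ge1$ there is a probability measure on the conjugacy classes of $\USp(2g)$ which agrees with Haar measure on all monomials of weight at most $4g$, and for which $1$ is an eigenvalue with probability
\[
\frac{(g+1)(2g+1)}{3(3g+1)(6g+1)}=\frac1{27}+o(1)\quad\text{as }g\to\infty .
\]
\end{theorem}

In Section~\ref{sec-pre} we compute moments of sums over primes and of traces, and compare them. Theorem~\ref{thm:main} is proved in Section~\ref{sec-tmain} and Theorem~\ref{thm:t2} in Section~\ref{sec-t2}. Section~\ref{sec-conc} discusses what remains open.

\section{Preliminary results}\label{sec-pre}

The aim of this section is Proposition~\ref{prop}. Its counterpart for the characters $(\frac{8m}{\cdot})$ follows from the work of Gao \cite{Gao} and of Entin, Roditty-Gershon and Rudnick \cite{ERR}. Since our family is different, we give a full proof. The use of Poisson summation follows \cite{OS,Sou,Gao}.

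By a \emph{test function} we mean a function
\[
\phi(x)=\int_0^\infty\Phi(u)\cos(2ux)\,du ,
\]
where $\Phi$ is real, even, smooth and compactly supported. The transform is always denoted by the corresponding capital letter. The \emph{degree} of $\phi$ is the least $\sigma$ such that $\Phi$ vanishes outside $[-\sigma,\sigma]$. A product of test functions is a test function whose degree is at most the sum of the degrees.

\subsection{Sums over primes}

We assume GRH from now until the end of Section~\ref{sec-tmain}. For a real nonprincipal character $\chi'$ modulo $q$ it gives \cite[Chapter 20]{Dav}
\begin{equation}\label{eq:grh}
\sum_{p\le x}\chi'(p)\log p\ll\sqrt x\,\log^2(qx).
\end{equation}

Our discriminants correspond to the squarefree integers $m\ge1$: we have $d=m$ if $m\equiv3\pmod4$ and $d=4m$ otherwise. For odd $n$, $\chi(n)$ is the Jacobi symbol $(\frac{-m}{n})$. Fix $\nu\in\{1,2,3\}$ and a nonzero function $f\ge0$ in $C_c^\infty(0,\infty)$. Let $\langle\,\cdot\,\rangle$ denote the average over squarefree $m\equiv\nu\pmod4$ with the weight $f(m/X)$. With $\hat f(\xi)=\int f(v)e^{-2\pi i\xi v}dv$, the total weight is asymptotic to
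\begin{equation}\label{eq:mass}
\frac X4\,\hat f(0)\sum_{l\text{ odd}}\frac{\mu(l)}{l^2}.
\end{equation}
Put $\LL=\log X$, write the nontrivial zeros of $L(s,\chi)$ as $\frac12+i\gamma$, and define
\[
Z(\phi)=\sum_\gamma\phi\Big(\frac{\gamma\LL}2\Big),\qquad
Y(\phi)=-\sum_{p>2}\leg{-m}{p}\frac{\log p}{\LL\sqrt p}\,\Phi\Big(\frac{\log p}{\LL}\Big).
\]

\begin{lemma}\label{lem:explicit}
Uniformly for squarefree $m\asymp X$, we have
\begin{equation}\label{eq:explicit}
Z(\phi)=\frac12\Phi(0)-\frac12\int_0^\infty\Phi(u)\,du+Y(\phi)+o(1).
\end{equation}
Moreover $\langle Y(\phi)^{2k}\rangle=O(1)$ for every fixed test function $\phi$ and every fixed $k\ge1$.
\end{lemma}

\begin{proof}
The explicit formula \cite[Theorem 5.12]{IK} gives
\[
Z(\phi)=\frac{\log d}{2\LL}\Phi(0)-\sum_{n}\frac{\Lambda(n)\chi(n)}{\LL\sqrt n}\Phi\Big(\frac{\log n}\LL\Big)+O\Big(\frac1\LL\Big).
\]
The squares of primes contribute $-\frac12\int_0^\infty\Phi+o(1)$, by Mertens' theorem and the bound $\sum_{p\mid d}(\log p)/p\ll\log\LL$. The prime $2$ and the higher powers contribute $O(1/\LL)$. This proves \eqref{eq:explicit}.

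Choose a test function $\phi_*\ge0$ of degree less than $1/(4k)$ with $\phi_*\ge1$ on $[-1,1]$. Then
\[
\phi_0(x)=\sum_{j\in\mathbb Z}\phi_*(x-j)\sup_{|y-j|\le1}|\phi(y)|
\]
is a test function of degree less than $1/(4k)$, and $\phi_0\ge|\phi|$. The $\gamma$ are real, so $|Z(\phi)|\le Z(\phi_0)$. Hence $|Y(\phi)|\le|Y(\phi_0)|+O(1)$.

Now sum $Y(\phi_0)^{2k}$ over all positive integers $m\ll X$ and expand. Each product $n$ of $2k$ primes that occurs is at most $\sqrt X$. If $n$ is not a square, the sum of $(\frac{-m}{n})$ is $O(n)$, and these terms give $O(X^{3/4})$ in all. The squares give
\[
\ll X\Big(\LL^{-2}\sum_{p\le X}\frac{\log^2p}{p}\Big)^k\ll X.\qedhere
\]
\end{proof}

Let $r\ge1$, and let $Y^*$ be the part of the expansion of $Y(\phi_1)\cdots Y(\phi_r)$ in which the $r$ primes are distinct. A star on a sum will denote this restriction. For finitely supported functions $F_i$, inclusion--exclusion gives
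\begin{equation}\label{eq:incl}
\sideset{}{^*}\sum_{p_1,\dots,p_r}\prod_iF_i(p_i)=\sum_{\pi}\prod_{A\in\pi}(-1)^{|A|-1}(|A|-1)!\sum_p\prod_{i\in A}F_i(p),
\end{equation}
where $\pi$ runs over the set partitions of $\{1,\dots,r\}$. For $J\subset\{1,\dots,r\}$ write $u_J=\sum_{i\in J}u_i$, and put
\[
T=\frac{(-1)^{r+1}}2\sum_J(-1)^{|J|}\int_{(0,\infty)^r}\one\big[u_1+\dots+u_r-2u_J>1\big]\prod_i\Phi_i(u_i)\,du .
\]

\begin{lemma}\label{lem:primes}
If the degrees of $\phi_1,\dots,\phi_r$ have sum less than $2$, then $\langle Y^*\rangle\to T$ as $X\to\infty$.
\end{lemma}

\begin{proof}
Let the degrees be $\sigma_i$, with $\sum\sigma_i=2-\delta$, and put $\epsilon=\delta/8$. The definition of $Y^*$ makes sense for every $m\ge1$. We detect squarefree $m$ by $\sum_{l^2\mid m}\mu(l)$. Since $4\nmid m$, the integer $l$ is odd and $m/l^2\equiv\nu\pmod 4$.

The character $(\frac{-m}{\cdot})$ is never principal, because $-m<0$. So \eqref{eq:grh} and \eqref{eq:incl} give $Y^*\ll\LL^{2r}$ for $m\ll X$. The terms with $l>X^\epsilon$ therefore contribute $O(X^{1-\epsilon}\LL^{2r})=o(X)$ to the weighted sum.

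Let $l\le X^\epsilon$ and $M=X/l^2$. Only products $n=p_1\cdots p_r$ prime to $2l$ contribute. Poisson summation modulo $4n$ and the evaluation of the quadratic Gauss sum give
\begin{equation}\label{eq:poisson}
\sum_{m\equiv\nu\ (4)}f\Big(\frac mM\Big)\leg{-m}{n}
=\frac{M\varepsilon_n}{4\sqrt n}\sum_{k\ne0}\hat f\Big(\frac{kM}{4n}\Big)\,i^{\nu kn}\leg{-k}{n},
\end{equation}
where $\varepsilon_n$ is $1$ or $i$ according as $n\equiv1$ or $3\pmod 4$. With $\zeta=i^{\nu k}$ we have
\begin{equation}\label{eq:split}
\varepsilon_n\,i^{\nu kn}\leg{-k}{n}=\frac{\zeta+i\bar\zeta}{2}\leg{-k}{n}+\frac{\zeta-i\bar\zeta}{2}\leg{k}{n}.
\end{equation}
The first symbol on the right is a principal character in $n$ exactly when $k=-j^2$, and the second exactly when $k=j^2$.

We first bound the terms with a nonprincipal character $\chi'$. For $\xi>0$ write $\hat f(\pm\xi)$ as the inverse Mellin integral on $\re(s)=1+\epsilon$. The Mellin transform decays faster than any power of $|s|$ on this line. This separates the primes and leaves the sums
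\[
\sideset{}{^*}\sum_{p_i\nmid 2l}\ \prod_i\chi'(p_i)\,p_i^{s-1}\frac{\log p_i}{\LL}\Phi_i\Big(\frac{\log p_i}\LL\Big),
\]
multiplied by a factor $O(M(|k|M)^{-1-\epsilon})$. Apply \eqref{eq:incl}. By \eqref{eq:grh} and partial summation, a block $\{i\}$ contributes $O(|s|X^{\sigma_i(1/2+\epsilon)}\log^2(|k|X))$. A block $A$ with $|A|\ge2$ contributes $O(\prod_{i\in A}X^{\sigma_i(1/2+\epsilon)})$, by the trivial estimate. The sum over $k$ converges. Summing over $l$, we find that all these terms contribute
\[
\ll X^{\epsilon+(2-\delta)(1/2+\epsilon)}\LL^{2r}\ll X^{1-\epsilon}\LL^{2r}=o(X).
\]

It remains to treat the principal terms. Put
\[
F(t)=\re\big((1-i)\hat f(t^2)\big),\qquad
\tau_j=\cos\frac{\pi\nu j^2}{2}-\sin\frac{\pi\nu j^2}2,\qquad
\Omega(y)=\sum_{j\ge1}\tau_jF\Big(\frac jy\Big).
\]
Then $\tau_j=\pm1$ depends only on the parity of $j$, and $\tau_0=1$. The principal terms of \eqref{eq:split} with $k=\pm j^2$ are complex conjugates. So their total contribution to \eqref{eq:poisson} is
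\[
\frac M{4\sqrt n}\sum_{\substack{j\ge1\\(j,n)=1}}\tau_jF\Big(j\sqrt{\frac M{4n}}\Big)
=\frac M{4\sqrt n}\sum_{q\mid n}\mu(q)\,\Omega\Big(\frac{2l\sqrt n}{q\sqrt X}\Big).
\]
The function $F$ is an even Schwartz function with $F(0)=\hat f(0)$. By the Fresnel integral, $\int_{\mathbb R}\hat f(t^2)\,dt$ is a real multiple of $1-i$, and hence $\int_{\mathbb R}F=0$. Poisson summation now shows that $\Omega(y)\to-\frac12\hat f(0)$ as $y\to\infty$. Also $\Omega(y)\to0$ as $y\to0$, so $\Omega$ is bounded.

The principal terms contribute to the weighted sum of $Y^*$ the amount
\[
(-1)^r\frac X4\sum_{\substack{l\le X^\epsilon\\ l\text{ odd}}}\frac{\mu(l)}{l^2}\ \sideset{}{^*}\sum_{p_i\nmid2l}\ \prod_i\frac{\log p_i}{\LL p_i}\Phi_i\Big(\frac{\log p_i}\LL\Big)\sum_{q\mid n}\mu(q)\,\Omega\Big(\frac{2l\sqrt n}{q\sqrt X}\Big).
\]
Put $u_i=\log p_i/\LL$ and $q=\prod_{i\in J}p_i$. The argument of $\Omega$ is $2lX^{(u_1+\dots+u_r-2u_J-1)/2}$. By Mertens' theorem, the masses $\log p/(\LL p)$ placed at the points $\log p/\LL$ tend weakly to Lebesgue measure. Thus for each fixed $l$ the starred sum tends to $(-1)^r\hat f(0)\,T$, and it is bounded uniformly in $l$. Dominated convergence in $l$ and division by \eqref{eq:mass} finish the proof.
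\end{proof}

\subsection{Comparison with symplectic matrices}

Let $U\in\USp(2g)$ have eigenvalues $e^{\pm i\theta_1},\dots,e^{\pm i\theta_g}$ with $\theta_j\in[0,\pi]$, and let $\EE$ denote Haar average. Put $t_k=\operatorname{tr}U^k$. Let $\eta_k$ be $1$ for even $k$ and $0$ for odd $k$. The analogues of $Z$ and $Y$ are
\[
Z_g(\phi)=2\sum_{j=1}^g\phi(g\theta_j),\qquad
Y_g(\phi)=\frac1{2g}\sum_{k\ge1}\Phi\Big(\frac k{2g}\Big)(t_k+\eta_k).
\]
Periodizing $\phi(g\theta)$ shows that, for every fixed $A$,
\begin{equation}\label{eq:explicitg}
Z_g(\phi)=\frac12\Phi(0)-\frac1{2g}\sum_{k\ge1}\eta_k\Phi\Big(\frac k{2g}\Big)+Y_g(\phi)+O(g^{-A}).
\end{equation}

For a partition $\kappa=(k_1,\dots,k_r)$ of $n$, define the Wick product
\[
\WW_\kappa=\sum_{\mathcal M}\ \prod_{\{i,j\}\in\mathcal M}\big(-k_i\one[k_i=k_j]\big)\prod_{i\text{ unmatched}}(t_{k_i}+\eta_{k_i}).
\]
Here $\mathcal M$ runs over the sets of disjoint pairs in $\{1,\dots,r\}$. Let $z_\kappa$ be the order of the centralizer in $S_n$ of a permutation of cycle type $\kappa$. Let $\xi^\lambda_\kappa$ be the value at that permutation of the irreducible character indexed by $\lambda$. The hook characters are the exterior powers of the standard representation, so the numbers $c_a(\kappa)=(-1)^{n-a}\xi_\kappa^{(a,1^{n-a})}$ satisfy
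\begin{equation}\label{eq:hook}
\sum_{a=1}^nc_a(\kappa)z^{a-1}=\frac{\prod_i(z^{k_i}-1)}{z-1},\qquad
c_a(\kappa)=(-1)^{r+1}\sum_J(-1)^{|J|}\one[k_J<a].
\end{equation}

We use the universal symplectic characters \cite{KT}. These are the symmetric functions
\[
\spc_\lambda=\det\big(e_{\lambda_i'-i+j}-e_{\lambda'_i-i-j}\big)_{1\le i,j\le N}\qquad(N\ge\lambda_1),
\]
where $\lambda'$ is the conjugate partition and the $e_k$ are the elementary symmetric functions. If $\lambda$ has at most $g$ parts, then $\spc_\lambda$, evaluated at the eigenvalues of $U$, is the irreducible character of $\USp(2g)$ with highest weight $\lambda$. With $S_\lambda$ denoting the Schur function, one has the Cauchy identity
\[
\sum_\lambda\spc_\lambda(x)S_\lambda(y)=\prod_{i<j}(1-y_iy_j)\prod_{i,j}(1-x_iy_j)^{-1}.
\]
In terms of the power sums $P_k$ of $y$, the right-hand side is
\[
\exp\sum_{k\ge1}\Big(\frac{(t_k+\eta_k)P_k}{k}-\frac{P_k^2}{2k}\Big)=\sum_\kappa\frac{\WW_\kappa P_\kappa}{z_\kappa}.
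\]
Comparing coefficients, we get
\begin{equation}\label{eq:frob}
\WW_\kappa=\sum_{|\lambda|=n}\xi^\lambda_\kappa\,\spc_\lambda,\qquad
\spc_\lambda=\sum_{|\kappa|=n}\frac{\xi_\kappa^\lambda}{z_\kappa}\WW_\kappa .
\end{equation}

\begin{lemma}\label{lem:wick}
If $0<n=|\kappa|<4g$, then
\begin{equation}\label{eq:EW}
\EE\,\WW_\kappa=\eta_n(-1)^{r+1}\sum_J(-1)^{|J|}\one[n-2k_J>2g].
\end{equation}
Moreover, for real numbers $\alpha_\kappa$,
\begin{equation}\label{eq:L2}
\EE\Big(\sum_{|\kappa|\le2g}\frac{\alpha_\kappa}{z_\kappa}\WW_\kappa\Big)^2\le2\sum_{|\kappa|\le 2g}\frac{\alpha_\kappa^2}{z_\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
We recall how King's modification rule \cite{King} arises. Take $N$ large and put $h_i=g+i-\lambda_i'$, a strictly increasing sequence. Row $i$ of the determinant is $(e_{g-h_i+j}-e_{g-h_i-j})_j$. On $\USp(2g)$ we have $e_{g+k}=e_{g-k}$, so this row is an odd function of $h_i$. Therefore $\spc_\lambda$ vanishes unless the $|h_i|$ are nonzero and distinct. In that case $\spc_\lambda=\pm\spc_{\lambda^0}$, where $\lambda^0$ is the partition whose sequence is the increasing rearrangement of the $|h_i|$. It has at most $g$ parts, and
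\begin{equation}\label{eq:size}
|\lambda|=|\lambda^0|+2\sum_{h_i<0}|h_i|.
\end{equation}

We have $\EE\,\spc_\lambda\ne0$ only if $\lambda^0$ is empty, that is, if the $|h_i|$ are $g+1,\dots,g+N$ in some order. If $0<|\lambda|=n<4g$, then \eqref{eq:size} forces exactly one $h_i$ to be negative, namely $h_1=-n/2$. So $n$ is even, $a=n/2-g$ is positive, and $\lambda=(a,1^{n-a})$. Changing the sign of the first row and moving it past $a-1$ rows gives $\spc_\lambda=(-1)^a$. By \eqref{eq:frob}, $\EE\,\WW_\kappa=c_a(\kappa)$ in this case, and $\EE\,\WW_\kappa=0$ if $n$ is odd or $n\le2g$. Now \eqref{eq:EW} follows from \eqref{eq:hook}.

Next let $|\lambda|\le2g$. Then $h_2\ge2$, so only $h_1$ can be negative. If it is, then $|h_1|\le g-|\lambda^0|/2$ by \eqref{eq:size}. The second term of the sequence of $\lambda^0$ is at least $g+2-|\lambda^0|/2$. Hence $|h_1|$ is its first term, and $\lambda$ is determined by $\lambda^0$. Each irreducible character therefore arises from at most two partitions $\lambda$ with $|\lambda|\le2g$.

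By \eqref{eq:frob} and orthogonality in $S_n$, the sum in \eqref{eq:L2} equals $\sum\alpha^\lambda\spc_\lambda$ with $\sum(\alpha^\lambda)^2=\sum\alpha_\kappa^2/z_\kappa$. Orthogonality in $\USp(2g)$ gives \eqref{eq:L2}.
\end{proof}

Consider a real polynomial $P$ in finitely many symbols $Y(\phi)$ and $Z(\phi)$. The degree of a monomial is the sum of the degrees of its test functions, and $\deg P$ is the largest degree of a monomial of $P$. We may evaluate $P$ at $m$. We may also evaluate it at $U$, by substituting $Y_g$ and $Z_g$.

\begin{prop}\label{prop}
If $\deg P<2$, then $\lim_{X\to\infty}\langle P\rangle$ and $\lim_{g\to\infty}\EE P$ exist and are equal.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:explicit}, by \eqref{eq:explicitg} and by the trivial bound $Y_g(\phi)\ll g$, it is enough to treat $P=Y(\phi_1)\cdots Y(\phi_r)$. Put $C_{ij}=\int_0^\infty u\,\Phi_i(u)\Phi_j(u)\,du$ and
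\[
P^*=\sum_{\mathcal M}\ \prod_{\{i,j\}\in\mathcal M}(-C_{ij})\prod_{i\text{ unmatched}}Y(\phi_i).
\]
Apply \eqref{eq:incl} to $Y^*$. Uniformly in $m$, the sum over $p$ belonging to a block $\{i,j\}$ is $C_{ij}+o(1)$, and that belonging to a larger block is $o(1)$. The moment bound of Lemma~\ref{lem:explicit} and Lemma~\ref{lem:primes} give $\langle P^*\rangle\to T$.

On the matrix side, the sum
\begin{equation}\label{eq:wickY}
\frac1{(2g)^r}\sum_{k_1,\dots,k_r\ge1}\WW_{(k_1,\dots,k_r)}\prod_i\Phi_i\Big(\frac{k_i}{2g}\Big)
\end{equation}
is $P^*$ with each $C_{ij}$ replaced by a Riemann sum tending to it. By \eqref{eq:EW} its mean tends to $T$, the factor $\frac12$ coming from $\eta_n$. Since $P^*-P$ involves only products of fewer than $r$ factors, the proposition follows by induction on $r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec-tmain}

Call a finite sum
\[
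G(x)=\psi(x)+\sum_ia_i(x)H_i
\]
\emph{admissible} if $\psi$ and the $a_i$ are test functions, the $H_i$ are real polynomials in the symbols $Y(\phi)$, and
\[
\psi(0)=1,\qquad a_i(0)=0,\qquad \deg\psi<1,\qquad\deg a_i+\deg H_i<1 .
\]
For a real function $G(x)$ which also depends on the class of $U$, define the seminorm
\[
\|G\|_g=\Big(\EE\sum_{j=1}^gG(g\theta_j)^2\Big)^{1/2}.
\]

\begin{lemma}\label{lem:pos}
If $G$ is admissible, then $\displaystyle\limsup_{X\to\infty}\langle R(d)\rangle\le2\lim_{g\to\infty}\|G\|_g^2$.
\end{lemma}

\begin{proof}
By GRH every $\gamma$ is real, and $R(d)$ is the multiplicity of $\gamma=0$. Since $G(0)=1$,
\[
R(d)\le\sum_\gamma G\Big(\frac{\gamma\LL}2\Big)^2=Z(\psi^2)+2\sum_iZ(\psi a_i)H_i+\sum_{i,j}Z(a_ia_j)H_iH_j .
\]
The right-hand side has degree less than $2$, and its Haar average is $2\|G\|_g^2$. Apply Proposition~\ref{prop}.
\end{proof}

\subsection{Hook characters}

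Put $s_k(\theta)=\sqrt{2/\pi}\,\sin k\theta$ and $\Delta=\det(s_k(\theta_j))_{1\le k,j\le g}$. By Weyl's integration formula, the angles have density $\Delta^2/g!$ on $[0,\pi]^g$.

Identify $\det(s_{k_i}(\theta_j))$ with $v_{k_1}\wedge\dots\wedge v_{k_g}$, where $v_1,v_2,\dots$ are orthonormal vectors. Let $\iota_k$ be contraction with $v_k$, and put $\iota(\theta)=\sum_ks_k(\theta)\iota_k$. Expanding a determinant along its first column shows that setting $\theta_1=\theta$ is the operator $\iota(\theta)$. Hence, for the functions $G$ below,
\begin{equation}\label{eq:contr}
\|G\|_g^2=\int_0^\pi\big|\iota(\theta)\big(G(g\theta)\Delta\big)\big|^2\,d\theta .
\end{equation}

Let $H$ be a polynomial in the traces of weight at most $2g$. Then $H\Delta$ involves only $v_1,\dots,v_{3g}$. On such vectors the squared operator norm of $\iota(\theta)$ is at most $\sum_{k\le3g}s_k(\theta)^2\le6g/\pi$. Therefore, for any test function $a$,
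\begin{equation}\label{eq:dens}
\|aH\|_g^2\le\frac6\pi\,\EE H^2\int_0^\infty a(x)^2\,dx .
\end{equation}

For integers $1\le b\le g<c$, let $D_{cb}\Delta$ be the determinant obtained from $\Delta$ by replacing $s_b$ with $s_c$. Thus $D_{cb}\Delta=v_c\wedge\iota_b\Delta$, and Weyl's character formula gives
\begin{equation}\label{eq:D}
D_{cb}=(-1)^{g-b}\,\spc_{(c-g,\,1^{g-b})}.
\end{equation}
Let $\BB=(1,2)\times(0,1)$. For $W\in C_c^\infty(\BB)$ put
\[
H_g(W)=\frac1g\sum_{c,b}W\Big(\frac cg,\frac bg\Big)D_{cb}.
\]
We call $(\psi,w)$ an \emph{elementary pair} if $w(c,b;x)=\sum_iW_i(c,b)a_i(x)$ is a finite sum, where $W_i\in C_c^\infty(\BB)$ is real, $\psi$ and the $a_i$ are test functions, and
\[
\psi(0)=1,\quad a_i(0)=0,\quad\deg\psi<1,\quad \deg a_i+\frac{c-b}2<1\ \text{ on the support of }W_i .
\]
For any real $\psi\in L^2(0,\infty)$ and $w\in L^2(\BB\times(0,\infty))$ define
\[
Q(\psi,w)=\frac2\pi\int_0^\infty\big(q_1(x)+q_2(x)\big)\,dx,
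\]
where
\begin{align*}
q_1(x)&=\int_0^1\Big(\psi(x)\sin bx+\int_1^2w(c,b;x)\sin cx\,dc\Big)^2db,\\
q_2(x)&=\int_1^2\bigg(\int_0^1\sin^2bx\,db\int_0^1w(c,b;x)^2\,db-\Big(\int_0^1w(c,b;x)\sin bx\,db\Big)^2\bigg)dc .
\end{align*}
By the Cauchy--Schwarz inequality, $Q$ is a nonnegative quadratic form which is continuous for the $L^2$ norms.

\begin{lemma}\label{lem:Q}
Let $(\psi,w)$ be an elementary pair, and put $G_g=\psi+\sum_ia_iH_g(W_i)$. Then $\|G_g\|_g^2\to Q(\psi,w)$ as $g\to\infty$.
\end{lemma}

\begin{proof}
Write $w_{cb}=g^{-1}w(c/g,b/g;g\theta)$. We have
\[
\iota(\theta)(v_c\wedge\iota_b\Delta)=s_c(\theta)\,\iota_b\Delta-\sum_{b'\le g}s_{b'}(\theta)\,v_c\wedge\iota_{b'}\iota_b\Delta .
\]
The vectors $\iota_b\Delta$, together with the vectors $v_c\wedge\iota_{b'}\iota_b\Delta$ for $b'<b$, are orthonormal. Also $\iota_{b'}\iota_b=-\iota_b\iota_{b'}$. So the integrand in \eqref{eq:contr} is
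\[
\sum_{b\le g}\Big(\psi(g\theta)s_b+\sum_cw_{cb}s_c\Big)^2+\sum_c\sum_{b'<b\le g}(s_{b'}w_{cb}-s_bw_{cb'})^2 .
\]
Put $x=g\theta$ and apply Lagrange's identity to the last sum. After division by $g$, the expression is a Riemann sum for $\frac2\pi(q_1(x)+q_2(x))$. It is $O(\psi(x)^2+\sum a_i(x)^2)$, so dominated convergence applies.
\end{proof}

\subsection{Approximation by admissible functions}

The function $G_g$ is not admissible, because a hook involves products of arbitrarily many traces. The next lemma removes this difficulty.

\begin{lemma}\label{lem:approx}
Let $W\in C_c^\infty(\BB)$ be real, and suppose that $(c-b)/2<\sigma<1$ on its support. For every $\epsilon>0$ there is a real polynomial $H$ in the symbols $Y(\phi)$ with $\deg H<\sigma$ and
\[
\limsup_{g\to\infty}\EE\big(H_g(W)-H\big)^2\le\epsilon .
\]
\end{lemma}

\begin{proof}
Put $a=c-g$ and $n=c-b$, and write $W(c/g,b/g)=V(a/2g,n/2g)$. The function $V$ is smooth, independent of $g$, and compactly supported in $\{(y,y'):0<y<y'<\sigma\}$. By \eqref{eq:D} and \eqref{eq:frob},
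\[
H_g(W)=\sum_\kappa\frac{\alpha_\kappa}{z_\kappa}\WW_\kappa,\qquad
\alpha_\kappa=\frac1g\sum_aV\Big(\frac a{2g},\frac{|\kappa|}{2g}\Big)c_a(\kappa).
\]
For a symmetric function $F$ of $r$ positive integers we shall use the identity
\begin{equation}\label{eq:z}
\sum_{\kappa\text{ with }r\text{ parts}}\frac{F(\kappa)}{z_\kappa}=\frac1{r!}\sum_{k_1,\dots,k_r\ge1}\frac{F(k_1,\dots,k_r)}{k_1\cdots k_r}.
\end{equation}

We first show that partitions with many parts, or with a small part, are negligible. Write $V(y,y')=\int\hat V(\tau,y')e^{i\tau y}d\tau$, where $\hat V(\tau,y')\ll(1+|\tau|)^{-10}$ uniformly in $y'$. Use \eqref{eq:hook} with $z=e^{i\tau/2g}$, and put $\omega_\tau(k)=\min\{2,(1+|\tau|)k/2g\}$. For $k\le2g$ we have
\[
|z^k-1|\le\omega_\tau(k),\qquad\frac1g\Big|\frac{z^k-1}{z-1}\Big|\le\frac kg\le2\omega_\tau(k).
\]
By the Cauchy--Schwarz inequality, with a constant depending only on $W$,
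\[
\alpha_\kappa^2\ll\int_{\mathbb R}\frac{\prod_i\omega_\tau(k_i)^2}{(1+|\tau|)^{10}}\,d\tau .
\]
Moreover
\[
\sum_{k\le2g}\frac{\omega_\tau(k)^2}k\le E(\tau):=8+4\log(1+|\tau|),\qquad
\sum_{k\le2\delta g}\frac{\omega_\tau(k)^2}{k}\le\delta^2(1+|\tau|)^2 .
\]
By \eqref{eq:z}, the partitions with more than $r_0$ parts, or with a part at most $2\delta g$, contribute to $\sum\alpha_\kappa^2/z_\kappa$ an amount
\[
\ll\int_{\mathbb R}\Big(\sum_{r>r_0}\frac{E(\tau)^r}{r!}+\delta^2(1+|\tau|)^2e^{E(\tau)}\Big)\frac{d\tau}{(1+|\tau|)^{10}} .
\]
Since $e^{E(\tau)}\ll(1+|\tau|)^4$, this is as small as we please, uniformly in $g$, once $r_0$ is large and $\delta$ is small. Fix such $r_0$ and $\delta$.

For $\kappa$ with $r\le r_0$ parts, \eqref{eq:hook} gives $\alpha_\kappa=A_r(k_1/2g,\dots,k_r/2g)+O(1/g)$, where
\[
A_r(u)=2(-1)^{r+1}\sum_J(-1)^{|J|}\int_{u_J}^\infty V(y,u_1+\dots+u_r)\,dy .
\]
This function is continuous and symmetric. It vanishes unless $\sum u_i\le\sigma'$, for some $\sigma'<\sigma$. Multiply it by $\prod_i\varrho(u_i)$, where $\varrho$ is continuous with values in $[0,1]$, vanishes for $u\le\delta/2$, and equals $1$ for $u\ge\delta$.

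Using a fine smooth partition of unity in each variable, we approximate the resulting function uniformly by a symmetric function $A_r'$. This $A_r'$ is a finite sum of products $\prod_iu_i\Phi_i(u_i)$, where each $\Phi_i$ vanishes for $|u|\le\delta/4$ and $\sum_i\deg\phi_i<\sigma$.

Put $\alpha'_\kappa=A_r'(k_1/2g,\dots,k_r/2g)$ for $r\le r_0$, and $\alpha_\kappa'=0$ otherwise. The sum of $1/k$ over $\delta g/2\le k\le2g$ is bounded independently of $g$. So by \eqref{eq:z} we can make $\limsup_g\sum(\alpha_\kappa-\alpha'_\kappa)^2/z_\kappa$ as small as we please. By \eqref{eq:L2}, the same holds for the mean square of $H_g(W)-\sum\alpha_\kappa'\WW_\kappa/z_\kappa$.

Finally, \eqref{eq:z} shows that $\sum\alpha_\kappa'\WW_\kappa/z_\kappa$ is a fixed linear combination of sums \eqref{eq:wickY}. It is therefore a polynomial in the $Y_g(\phi)$ of degree less than $\sigma$, whose coefficients converge as $g\to\infty$. Let $H$ be the polynomial with the limiting coefficients. Each of its monomials has bounded mean square by Proposition~\ref{prop}. So this last change is $o(1)$ in mean square.
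\end{proof}

Let $(\psi,w)$ be an elementary pair. Replace each $H_g(W_i)$ in $G_g$ by a polynomial $H_i$ from Lemma~\ref{lem:approx}, with $\sigma$ chosen so that $\deg a_i+\sigma<1$. This gives an admissible $G$. By \eqref{eq:dens}, we can make $\limsup_g\|G-G_g\|_g$ arbitrarily small. Lemmas~\ref{lem:pos} and~\ref{lem:Q} therefore give
\begin{equation}\label{eq:key}
\limsup_{X\to\infty}\langle R(d)\rangle\le2Q(\psi,w).
\end{equation}

\subsection{Final steps}

Write $y=2x$, and introduce the following functions of $y$:
\begin{align*}
S&=\frac{\sin y}y=\int_0^1\cos uy\,du, &
A&=-S'=\int_0^1u\sin uy\,du,\\
B&=\frac{1-S}{y}=\int_0^1(1-u)\sin uy\,du, &
C&=\frac{1-S}{y^2}=\int_0^1\frac{(1-u)^2}{2}\cos uy\,du .
\end{align*}
Let $\Psi_0(u)=\frac{17}{20}-\frac u5$ and $\psi_0=\int_0^1\Psi_0(u)\cos uy\,du$. We choose
\begin{equation}\label{eq:choice}
\psi(x)=\psi_0+\frac{3A}{8x},\qquad
w(c,b;x)=\frac38\cdot\frac{\sin((2-c)x)}{x}\Big(b\cos bx-\frac{\sin bx}x\Big).
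\end{equation}
Then $\psi(0)=\frac34+\frac14=1$ and $w(c,b;0)=0$. Both functions are even and entire in $x$, and both are $O((1+|x|)^{-1})$ on the real line, uniformly in $(c,b)$. Their exponential types are at most $2$ and $2-c+b$ respectively. By the Paley--Wiener theorem, their transforms are supported in $|u|\le1$ and $|u|\le1-(c-b)/2$.

This pair is an $L^2$ limit of elementary pairs. First restrict $(c,b)$ to a large compact subset of $\BB$. Then replace $x$ by $(1-\delta)x$, which makes the inequalities on the degrees strict. Next multiply by $\phi(\delta'x)$, where $\phi$ is a test function with $\phi(0)=1$ and $\delta'$ is small in terms of the previous choices. This turns both functions into test functions of $x$. Finally freeze $(c,b)$ on the pieces of a fine smooth partition of unity. None of these steps changes the values at $x=0$. As $Q$ is continuous, \eqref{eq:key} holds for the pair \eqref{eq:choice}.

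We now compute $Q$. Direct integration gives
\begin{gather*}
\rho:=\int_0^1\sin^2bx\,db=\frac{1-S}2,\qquad
K:=\int_0^1b^2\cos^2bx\,db=\frac16+\frac12\int_0^1u^2\cos uy\,du,\\
\int_0^1b\sin bx\cos bx\,db=\frac A2,\qquad
\int_1^2\frac{\sin((2-c)x)}x\sin cx\,dc=A .
\end{gather*}
The expression squared in $q_1$ is thus $\psi_0\sin bx+\frac38Ab\cos bx$. The integrand of $q_2$ is a Gram determinant, so it is unchanged when a multiple of $\sin bx$ is added to $w$. Hence
\[
q_1=\rho\psi_0^2+\frac38A^2\psi_0+\frac9{64}KA^2,\qquad
q_2=\frac9{64}\,\frac{\rho}{x^2}\Big(\rho K-\frac{A^2}4\Big)=\frac9{64}\Big(KB^2-\frac12CA^2\Big).
\]

Put $I[F]=\frac1\pi\int_0^\infty F\,dy$, so that $Q=I[q_1+q_2]$. By Parseval's identity, if $F_1,F_2$ are both cosine transforms or both sine transforms, then $I[F_1F_2]$ is half the integral of the product of their densities. In particular $I[A^2]=I[B^2]=\frac16$. By convolution, the cosine densities of $A^2$ and $B^2$ on $0\le u\le1$ are
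\[
\frac13-\frac u2+\frac{u^3}{12}\qquad\text{and}\qquad\frac13-u+\frac{u^2}2+\frac{u^3}{12}.
\]
It follows that
\[
I[A^2\psi_0]=\frac{409}{9600},\quad I[KA^2]=\frac1{36},\quad I[KB^2]=\frac{31}{1440},\quad I[CA^2]=\frac{17}{960}.
\]
In the same way,
\begin{align*}
I[\rho\psi_0^2]&=\frac14\int_0^1\Psi_0^2-\frac18\Big(\int_0^1\Psi_0\Big)^2-\frac18\iint_{\substack{u,v>0\\u+v<1}}\Psi_0(u)\Psi_0(v)\,du\,dv\\
&=\frac{679}{4800}-\frac9{128}-\frac{49}{1280}=\frac{631}{19200}.
\end{align*}
Altogether,
\[
Q=\frac{631}{19200}+\frac38\cdot\frac{409}{9600}+\frac9{64}\Big(\frac1{36}+\frac{31}{1440}-\frac{17}{1920}\Big)=\frac{33503}{614400}=0.05452\ldots
\]

Now take $f\ge\one_{[1/2,1]}$ with $\int f$ arbitrarily close to $\frac12$. Since $R(d)\ge0$, \eqref{eq:key} shows that the mean of $R(d)$ over squarefree $m\equiv\nu\pmod4$ with $X/2<m\le X$ is at most $2Q+o(1)$. Summing over dyadic intervals and over the three classes $\nu$ gives \eqref{eq:main}.

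The functional equation of $L(s,\chi)$ has sign $+1$, so $R(d)$ is even. The $d$ with $R(d)>0$ therefore have relative upper density at most $Q$. For all other $d$, the function $L(s,\chi)$ has no zero on $(0,\infty)$ and tends to $1$ at infinity, so it is positive there. This proves Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:t2}}\label{sec-t2}

The construction is a symplectic analogue of the discrete models for the alternative hypothesis found by Lagarias and Rodgers \cite{LR} and by Tao \cite{Tao}.

Put $x_j=\cos\theta_j$. Let $P_1,P_2,\dots$ be the polynomials defined by $P_k(\cos\theta)=\sin k\theta/\sin\theta$. They are orthonormal for $d\varsigma=\frac2\pi\sqrt{1-x^2}\,dx$ on $[-1,1]$, and $P_k$ has degree $k-1$. Weyl's measure is
\begin{equation}\label{eq:weyl}
\frac1{g!}\det\big(P_k(x_j)\big)_{1\le k,j\le g}^2\,d\varsigma(x_1)\cdots d\varsigma(x_g).
\end{equation}

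Let $\varsigma'$ be the Gauss--Radau quadrature measure for $\varsigma$ with $3g$ nodes, one of which is $1$ \cite[\S1.4]{Gau}. It is a positive measure on $[-1,1]$ and agrees with $\varsigma$ on polynomials of degree at most $6g-2$. Its mass at $1$ is
\[
\Big(\sum_{k\le3g}P_k(1)^2\Big)^{-1}=\Big(\sum_{k\le3g}k^2\Big)^{-1}.
\]

Replace $\varsigma$ by $\varsigma'$ in \eqref{eq:weyl}. The squared determinant has degree $2g-2$ in each variable. A monomial of weight at most $4g$ has degree at most $4g$ in each variable. So the integrals of all such monomials are unchanged, and in particular the total mass is $1$.

The polynomials $P_1,\dots,P_g$ remain orthonormal for $\varsigma'$. Expanding the determinant shows that the expected number of $j$ with $x_j=1$ is
\[
\varsigma'(\{1\})\sum_{k\le g}P_k(1)^2=\frac{g(g+1)(2g+1)}{3g(3g+1)(6g+1)}.
\]
The determinant vanishes when two of the $x_j$ coincide. This number is therefore the probability that $1$ is an eigenvalue.\qed

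\section{Concluding remarks}\label{sec-conc}

The statement one would like is that $R(d)=0$ for every $d$. We have not proved this, nor even that it holds for almost all $d$. Its analogue over function fields is false \cite{Li}, although the Riemann Hypothesis holds there.

Taking $w=0$ in \eqref{eq:key} and optimizing $\psi$ gives \eqref{eq:KS}. The choice \eqref{eq:choice} was made so that $Q$ can be evaluated by hand, and we do not claim that it is optimal. Theorems~\ref{thm:main} and~\ref{thm:t2} place the best proportion obtainable from the moments in Proposition~\ref{prop} between $0.9454$ and $\frac{26}{27}$. To pass $\frac{26}{27}$ one would need further information, such as Lemma~\ref{lem:primes} for products of primes larger than $X^2$.

\begin{thebibliography}{99}

\bibitem{Alp} L.~Alp\"oge, Untitled note announcing proofs of the Riemann hypothesis and of GRH for Dirichlet $L$-functions, 20 November 2026, \url{https://alpo.ge/remark.pdf}; as cited in arXiv:2612.41354.

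\bibitem{CGG} J.~B.~Conrey, A.~Ghosh and S.~M.~Gonek, Simple zeros of the Riemann zeta-function, \emph{Proc. London Math. Soc.} 76 (1998), 497--522.

\bibitem{CS} J.~B.~Conrey and K.~Soundararajan, Real zeros of quadratic Dirichlet $L$-functions, \emph{Invent. Math.} 150 (2002), 1--44.

\bibitem{Dav} H.~Davenport, \emph{Multiplicative Number Theory}, third edition, Springer, 2000.

\bibitem{ERR} A.~Entin, E.~Roditty-Gershon and Z.~Rudnick, Low-lying zeros of quadratic Dirichlet $L$-functions, hyper-elliptic curves and random matrix theory, \emph{Geom. Funct. Anal.} 23 (2013), 1230--1261.

\bibitem{Gao} P.~Gao, $n$-level density of the low-lying zeros of quadratic Dirichlet $L$-functions, \emph{Int. Math. Res. Not.} (2014), 1699--1728.

\bibitem{Gau} W.~Gautschi, \emph{Orthogonal Polynomials: Computation and Approximation}, Oxford University Press, 2004.

\bibitem{GS} D.~M.~Goldfeld and A.~Schinzel, On Siegel's zero, \emph{Ann. Scuola Norm. Sup. Pisa} (4) 2 (1975), 571--583.

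\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, 2004.

\bibitem{ILS} H.~Iwaniec, W.~Luo and P.~Sarnak, Low lying zeros of families of $L$-functions, \emph{Publ. Math. IH\'ES} 91 (2000), 55--131.

\bibitem{KS} N.~M.~Katz and P.~Sarnak, Zeroes of zeta functions and symmetry, \emph{Bull. Amer. Math. Soc.} 36 (1999), 1--26.

\bibitem{King} R.~C.~King, Modification rules and products of irreducible representations of the unitary, orthogonal, and symplectic groups, \emph{J. Math. Phys.} 12 (1971), 1588--1598.

\bibitem{KT} K.~Koike and I.~Terada, Young-diagrammatic methods for the representation theory of the classical groups of type $B_n$, $C_n$, $D_n$, \emph{J. Algebra} 107 (1987), 466--511.

\bibitem{LR} J.~C.~Lagarias and B.~Rodgers, Higher correlations and the alternative hypothesis, \emph{Q. J. Math.} 71 (2020), 257--280.

\bibitem{Li} W.~Li, Vanishing of hyperelliptic $L$-functions at the central point, \emph{J. Number Theory} 191 (2018), 85--103.

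\bibitem{Liu} B.~Liu, Improved zero-free half-planes for the quasi-Riemann hypothesis, arXiv:2610.12234.

\bibitem{OAI} OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$, preprint, 30 September 2026, \url{https://github.com/openai/math}.

\bibitem{OS} A.~E.~\"Ozl\"uk and C.~Snyder, On the distribution of the nontrivial zeros of quadratic $L$-functions close to the real axis, \emph{Acta Arith.} 91 (1999), 209--228.

\bibitem{RR} D.~Ralaivaosaona and F.~B.~Razakarinoro, An explicit upper bound for Siegel zeros of imaginary quadratic fields, arXiv:2001.05782, version of January 2020.

\bibitem{Sou} K.~Soundararajan, Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$, \emph{Ann. of Math.} 152 (2000), 447--488.

\bibitem{Tao} T.~Tao, The alternative hypothesis for unitary matrices, blog post, May 2019.

\bibitem{Wat} M.~Watkins, Real zeros of real odd Dirichlet $L$-functions, \emph{Math. Comp.} 73 (2004), 415--423.

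\bibitem{XS} Y.~Xu and H.~Sang, Amplified moments and a refinement of the quasi-Riemann hypothesis, arXiv:2610.15291.

\end{thebibliography}

\end{document}
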